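# Minimum ancestral recombination graphs are fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MinARG problem asks for the least number of single-crossover recombinations needed to derive $n$ binary sequences of length $m$ when each site mutates at most once. We show that a history with at most $k$ recombinations can be found, if one exists, in time $2^{O(k\log k)}(nm)^{O(1)}$. The ancestral sequence may be known or unknown. If $h$ recurrent or back mutations are also allowed, the same bound holds with $k+h$ in place of $k$. For a known ancestral sequence, we also show that every infeasible matrix has an infeasible submatrix whose size is bounded in terms of $k+h$ alone. This extends the three-gamete test to any number of recombinations.

## 1. Introduction

An *ancestral recombination graph* (ARG) derives a set of binary sequences from one root sequence by mutations and recombinations. A recombination joins a prefix of one earlier sequence to the complementary suffix of another. In the infinite-sites model each site mutates at most once. Finding the minimum number $R_{\min}$ of recombinations is a basic problem of population genetics. It goes back to Hudson and Kaplan [7] and Hein [6], and is a main subject of Gusfield's monograph [4].

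### Previous results

- Computing $R_{\min}$ is NP-hard (Wang, Zhang and Zhang [16]; Bordewich and Semple [2]).
- The exact algorithm of Song and Hein [14] searches over trees on the sequences, and the number of such trees is superexponential in $n$. The branch-and-bound algorithm of Lyngsø, Song and Hein [11] branches over sequences and breakpoints. Such a search puts $k$ in the exponent of the input size.
- Polynomial algorithms are known for galled trees, in which the recombination cycles are disjoint (Gusfield, Eddhu and Langley [5]; Gusfield [3] for an unknown root). There is also much work on lower and upper bounds [7, 13, 15].
- With $h$ extra mutations and *no* recombination, the problem is fixed-parameter tractable (FPT) in $h$ (Blelloch et al. [1]). For both kinds of event together, Ignatieva et al. [9] give a heuristic.
- Kelk and Scornavacca [10] proved that constructing a network with $k$ reticulations from softwired clusters is FPT. That model corresponds to allowing *unboundedly many* crossovers in one event [8], so the order of the sites plays no role. It does not cover MinARG, where there are about $m^k$ ways to place the breakpoints.

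To my knowledge, no algorithm with running time $f(k)(nm)^{O(1)}$ was known for MinARG, even with a known root.

### Definitions

Let $X\subseteq\{0,1\}^m$ be a set of $n$ *rows*. The elements of $[m]=\{1,\dots,m\}$ are *sites*. We identify a sequence with the set of sites at which it equals 1.

A *history* is a finite, linearly ordered set of nodes, the first of which is the *root*. Each node $v$ has a label in $\{0,1\}^m$, whose entries we write $v[c]$. Each non-root node has, at each site $c$, a *parent* $\pi_c(v)<v$. We call $v$ a *child* of each of its parents.

- A *switch* is a pair $(v,c)$ with $\pi_c(v)\ne\pi_{c+1}(v)$.
- A *mutation* is a pair $(v,c)$ with $v[c]\ne\pi_c(v)[c]$.

Let $\mu(c)$ be the number of mutations at site $c$. The *excess* is $\sum_c\max(0,\mu(c)-1)$. A *$(k,h)$-history for $X$* has every row of $X$ among its labels, at most $k$ switches, and excess at most $h$. In the *rooted* problem the label $\rho$ of the root is prescribed, and we include $\rho$ in $X$. In the *unrooted* problem it is free.

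This is the usual ARG model. A topologically sorted ARG is a history with at most one switch per recombination. Conversely, a node with $j$ switches can be replaced by $j$ successive recombinations, followed by one edge carrying its mutations. So $R_{\min}$ is the least $k$ for which a $(k,0)$-history exists.

### New results

Throughout, $\kappa=k+h+2$.

**Theorem 1.** *In both the rooted and the unrooted problem, one can decide whether $X$ has a $(k,h)$-history, and construct one if so, in deterministic time $2^{O(\kappa\log\kappa)}(nm)^{O(1)}$. In particular, MinARG is FPT in $R_{\min}$.*

**Theorem 2.** *In the rooted problem, if $X$ has no $(k,h)$-history, then some submatrix of $X$ with at most $2^{O(\kappa\log\kappa)}$ rows and sites has none. The submatrix retains the root row and the order of the sites.*

For $k=h=0$, the three-gamete test gives such a submatrix with two sites.

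### Method

We start from the key idea of Kelk and Scornavacca [10]. After tree-like parts are removed, a solution consists of a small *generator* with a few long *sides*. The generator can be guessed, and the order along the sides is visible in an implication order on the data. Section 2 adapts this idea to histories.

We cannot afford to guess the breakpoints or the rows at which the sides end. Instead, we keep a partial description of an unknown solution. Section 3 turns this description into a system of interval constraints that can be solved greedily. If the system is feasible, we get a history. If not, we get $O(k)$ sites, and Section 4 shows that one of them exposes an error in the description. Only $O(\kappa)$ errors are possible, so branching on these sites gives a bounded search tree.

## 2. Sides

### 2.1 Preliminaries

Deleting rows or sites preserves the existence of a $(k,h)$-history. Also, a non-root node with no switch and no mutation repeats the label of its parent. This gives the *haplotype bound* of [13]: if $X$ has a $(k,h)$-history, then

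$$n\le m+k+h+1. \tag{1}$$

The case $n=1$ is trivial, so let $n\ge2$. A site $c$ is *private* to a row $x$ if all other rows differ from $x$ at $c$, and $x$ is not a prescribed root.

We use the following standard reduction (cf. [13, 15]). If $c$ is private to $x$, replace $x$ by the row $x'$ obtained by flipping $x[c]$. This gives an equivalent instance. Indeed, in a history for either instance we may overwrite site $c$ of every label with the common value of the other rows. This yields a history for the new instance with $\mu(c)=0$. Appending $x$ as a child of $x'$ then yields one for the old instance.

Each reduction makes one more site constant. So in polynomial time we reach a trivial instance or one without private sites.

### 2.2 A history has few sides

In a history for $X$, identify each row with the earliest node that carries it. All other nodes are *hidden*. A node is *plain* if it is not the root, has no switch, and has no mutation at a site with $\mu(c)\ge2$.

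A history is *trim* if it has no childless hidden node and no plain hidden node with exactly one child. Every history can be trimmed. We delete nodes of the first kind. We also delete nodes of the second kind, redirecting the child's pointers to the deleted node's parent. Neither operation increases the number of switches or any $\mu(c)$.

A *link* is a pair $(x,y)$ of rows such that $y$ is plain and is the only child of $x$. The links partition $X$ into directed paths, called *sides*. The first row of a side is a *top*.

**Lemma 3.** *Suppose $n\ge 2$ and at most $e$ rows have a private site. Put $q=k+h+e$. A trim $(k,h)$-history for $X$ has at most $4q$ hidden nodes and at most $8q$ tops.*

*Proof.* Sites with $\mu(c)\ge2$ carry at most $2h$ mutations in total. So at most $1+k+2h$ nodes, including the root, are not plain.

A childless plain node is a row. It differs from its parent at some site, because it is the earliest node with its label. That site mutates nowhere else, so it is private to this row. Hence the number $\ell$ of childless nodes is at most $k+2h+e$.

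If there are $N$ nodes, there are at most $N-1+k$ parent–child pairs. Therefore

$$\sum_{v\text{ with a child}}(\#\text{children of }v-1)\le k+\ell-1\le r:=2k+2h+e-1.$$

Call a node *branching* if it has at least two children. There are at most $r$ branching nodes, and they have at most $2r$ children in total.

A hidden node is non-plain or branching. So there are at most $1+k+2h+r\le4q$ hidden nodes.

A top is non-plain, or a child of a branching node, or the only child of a hidden node. In the last case that hidden node is non-plain. So there are at most $2(1+k+2h)+2r\le8q$ tops. ∎

Let $x_0$ be the earliest row of the history. In the rooted problem $x_0=\rho$. In the unrooted problem the algorithm will try all $n$ possibilities. By complementing sites, **we assume that $x_0$ is the zero sequence.**

For rows $x\subsetneq y$, call $y\setminus x$ the *gap* of $(x,y)$. Links have the following property.

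> **(L)** If $(x,y)$ is a link, then $x\subsetneq y$. Each site $c$ in its gap mutates only at $y$, and every node before $y$ has value 0 at $c$.

Indeed, as $y$ is plain, a site at which $x$ and $y$ differ mutates only at $y$. So all nodes before $y$ have the same value there, and these nodes include $x_0$ and $x$.

In particular, distinct links have disjoint, nonempty gaps.

### 2.3 Finding the sides up to few errors

Let $G$ be the Hasse diagram of $(X,\subseteq)$. It has an arc $(x,y)$ when $x\subsetneq y$ and no row lies strictly between them. By bipartite matching, compute a partition $P_0$ of $X$ into the minimum number of directed paths of $G$. This does not depend on a history.

Relative to a history, call an arc of $G$ *false* if it is not a link.

**Lemma 4.** *If the history has $s$ tops, then $P_0$ has at most $2s$ paths and at most $2s$ false arcs.*

*Proof.* We first claim:

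$$\text{if }(x,y)\text{ is a link and a row }z\subsetneq y\text{ is not a top, then }z\subseteq x. \tag{2}$$

The row $y$ contains the gap of the link entering $z$. So $z$ is earlier than $y$, by (L). By (L) again, $z$ is disjoint from $y\setminus x$. This proves (2).

Let $(z,y)$ be an arc of $G$ with neither end a top, and let $(x,y)$ be the link entering $y$. By (2), $z\subseteq x\subsetneq y$, so $z=x$. Thus every false arc meets a top, and $P_0$ has at most $2s$ false arcs.

Now let $(x,y)$ be a link that is not an arc of $G$. Some row $z$ satisfies $x\subsetneq z\subsetneq y$, and $z$ is a top by (2). The same $z$ cannot also serve a link $(x',y')$ with $y'$ earlier than $y$: then $y'\supseteq z$ would meet $y\setminus x$, contrary to (L).

So at most $s$ links are missing from $G$. The remaining links partition $X$ into at most $2s$ paths of $G$. ∎

## 3. From a scheme to a history

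This section does not assume that a solution exists. Fix the following data.

- A partition $P$ of $X$ into directed paths of $G$, called *blocks*, whose arcs have pairwise disjoint gaps.
- Sites $a_1<\dots<a_T$, called *anchors*, where $T\ge1$. Put $a_0=0$ and $a_{T+1}=m+1$.
- An integer *budget* $\beta(c)\ge1$ for each site $c$.

For a block $A=(y_1\subsetneq\dots\subsetneq y_l)$, write $D(A)=y_l\setminus y_1$ and $A[c]=y_1[c]$. The sets $D(A)$ are pairwise disjoint. If $c\notin D(A)$, every row of $A$ has value $A[c]$ at $c$. If $c\in D(A)$, let $\operatorname{pos}(c)\ge2$ be the least $u$ with $c\in y_u$.

### 3.1 Schemes

A *scheme* plays the role of a generator. It consists of:

1. a linearly ordered set $V$ of *vertices*, made up of the blocks and some additional *hidden* vertices; the first vertex is the *root*;
2. a parent $p_t(v)<v$ for each non-root $v$ and each $t\in[T]$;
3. at most $k$ *marked* pairs $(v,t)$, with $v$ non-root and $t<T$, such that $p_t(v)=p_{t+1}(v)$ whenever $(v,t)$ is unmarked.

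In the rooted problem, the root must be the block containing the zero row. That row is necessarily first in its block.

A block $B$ *reaches $v$ at $t$* if there is a sequence

$$B=v_0,\ v_1,\ \dots,\ v_l=v\qquad(l\ge0) \tag{3}$$

in which $v_{u+1}=p_t(v_u)$ for each $u<l$, and $v_1,\dots,v_l$ are hidden. The pair $(v,t)$ is then *live*.

For $t<T$, the pair $(v,t)$ is *continuing* if there is such a sequence in which $(v_0,t),\dots,(v_{l-1},t)$ are all unmarked. In that case **one and the same block** reaches $v$ at both $t$ and $t+1$.

If $v$ is a block, then $(v,t)$ is live, and it is continuing when $t<T$. The definitions also give:

> **(F)** Suppose $u=p_t(v)$ is hidden. If $(v,t)$ is live, so is $(u,t)$. If $(v,t)$ is continuing and unmarked, then $(u,t)$ is continuing.

An *attachment* is a tuple $(v,A,i,j)$, where $v$ is a non-root vertex, $A$ is a block, and $[i,j]$ is a maximal interval such that

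- $(v,t)$ is live and $p_t(v)=A$ for $i\le t\le j$;
- $(v,t)$ is continuing and unmarked for $i\le t<j$.

Each live pair whose parent is a block belongs to exactly one attachment.

Each attachment will copy from a single row of $A$. We record what that row must supply in a *template* $w$. Choose blocks $B_{i-1},\dots,B_j$ as follows: $B_{i-1}$ reaches $v$ at $i$; $B_j$ reaches $v$ at $j$; and for $i\le t<j$, $B_t$ reaches $v$ at both $t$ and $t+1$. Define

$$w[c]=B_t[c]\qquad\text{for }c\in D(A),\quad a_t\le c<a_{t+1},\quad i-1\le t\le j.$$

The template does not depend on any choice of breakpoints. By construction:

> **(W)** If $i\le t\le j$, $c\in D(A)$ and $a_{t-1}<c<a_{t+1}$, then $w[c]=B[c]$ for some block $B$ that reaches $v$ at $t$.

### 3.2 Obstacles

An index $t\in[T]$ *accepts* a site $c$ if there is a map $\lambda:V\to\{0,1\}$, with $\lambda(B)=B[c]$ for all blocks $B$, that satisfies the applicable condition below.

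- If $c$ lies in no $D(A)$: at most $\beta(c)$ non-root vertices $v$ have $\lambda(v)\ne\lambda(p_t(v))$.
- If $c\in D(A)$: every non-root vertex $v$ with $p_t(v)\ne A$ has $\lambda(v)=\lambda(p_t(v))$.

An *obstacle* is a quadruple of one of two kinds.

1. $(t,t,c,c)$, where $t$ does not accept $c$.
2. $(i,j,\min(c,d),\max(c,d))$, where an attachment $(v,A,i,j)$ has template $w$ with $w[c]=1$, $w[d]=0$ and $\operatorname{pos}(d)\le\operatorname{pos}(c)$.

The last two entries of an obstacle are its *sites*.

A *cut sequence* is an integer sequence $b_0,\dots,b_T$ with $b_0=0$, $b_T=m$, and $a_t\le b_t<a_{t+1}$ for all $t\in[T]$. It *violates* the obstacle $(i,j,c,d)$ if $b_{i-1}<c$ and $d\le b_j$.

The next lemma splits each hidden lineage wherever its ancestral material is interrupted. This is a parsimony analogue of the restriction used in the sequentially Markov coalescent [12].

**Lemma 5.** *From a cut sequence that violates no obstacle, one can construct a history for $X$ with at most $k$ switches and at most $\beta(c)$ mutations at each site $c$.*

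*Proof.* Put $I_t=(b_{t-1},b_t]$. The index $t$ accepts every $c\in I_t$. Fix a map $\lambda_c$ witnessing this.

For each attachment $(v,A,i,j)$, there is a row of $A$ that agrees with its template $w$ on $D(A)\cap(b_{i-1},b_j]$. To see this, take the row whose index is the largest $\operatorname{pos}(c)$ over the sites $c$ of this set with $w[c]=1$, or the first row if there is no such site. Since no obstacle is violated, every site $d$ of the set with $w[d]=0$ has a larger position. Call this the *attachment row*.

We first build a partial history, in which each node is defined on an interval of sites, its *domain*.

*Nodes.* Replace each block by its rows, in chain order, with domain $[m]$. If the root is hidden, keep it as one node with domain $[m]$.

For every other hidden vertex $v$, consider the maximal intervals $[i,j]$ such that $(v,t)$ is live for $i\le t\le j$ and continuing for $i\le t<j$. For each of them, make one copy of $v$ with domain $(b_{i-1},b_j]$.

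A node arising from a hidden vertex $v$ has value $\lambda_c(v)$ at each site $c$ of its domain. Order the nodes consistently with $V$.

*Parents.* A row that is not first in its block has its predecessor as parent at all sites.

Let $c\in I_t$ and let $(v,t)$ be live. The *entry node* of $v$ at $c$ is the first row of $v$ if $v$ is a block. Otherwise it is the unique node arising from $v$ whose domain contains $c$. For non-root $v$, the parent of this entry node at $c$ is

- the entry node of $p_t(v)$ at $c$, if $p_t(v)$ is hidden (it exists by (F));
- the row chosen for the attachment containing $(v,t)$, if $p_t(v)$ is a block.

Every parent precedes its child.

*Switches.* No parent changes within an interval $I_t$. Suppose an entry node of a non-root vertex $v$ is defined on both $I_t$ and $I_{t+1}$. Then $(v,t)$ is continuing. If $(v,t)$ is also unmarked, the node keeps its parent, by (F) or by the definition of an attachment. So each switch is charged to a different marked pair, and there are at most $k$ switches.

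*Mutations.* Let $c\in I_t$. If $c$ lies in no $D(A)$, every node defined at $c$ has the $\lambda_c$-value of its vertex. So there are at most $\beta(c)$ mutations at $c$.

Suppose instead that $c\in D(A)$. There is exactly one mutation at $c$ along the chain $A$, and none along any other chain. By acceptance, the entry node of a vertex $v$ with $p_t(v)\ne A$ has no mutation at $c$.

It remains to consider a live pair $(v,t)$ with $p_t(v)=A$. Let $w$ and $r$ be the template and the row of its attachment. By (W), $w[c]=B[c]$ for some $B$ that reaches $v$ at $t$. All parents in the sequence (3) are hidden, so $\lambda_c$ is constant along it. Thus

$$\lambda_c(v)=B[c]=w[c]=r[c],$$

and this entry node has no mutation at $c$ either.

*Completion.* The root has full domain. Process the other nodes in order. If a node has domain $[c_1,c_2]$, then at each site $c<c_1$ let it copy its value from its parent at $c_1$. At each site $c>c_2$, let it copy from its parent at $c_2$. These parents have already been completed. This adds no switch and no mutation. ∎

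### 3.3 Solving the interval constraints

The following greedy argument is in the spirit of Hudson and Kaplan [7].

**Lemma 6.** *Given the obstacles, one can find in polynomial time either a cut sequence that violates none of them, or at most $T$ obstacles such that every cut sequence violates one of these.*

*Proof.* Put $g_0=0$. For $j=1,\dots,T$ put

$$g_j=\min\Big(\{a_{j+1}-1\}\cup\{d-1:\ (i,j,c,d)\text{ is an obstacle with }g_{i-1}<c\}\Big).$$

If $g$ is a cut sequence, it violates no obstacle, and we return it.

Otherwise, for each $j$ with $g_j<a_{j+1}-1$, select an obstacle that attains the minimum. Suppose that a cut sequence $b$ violates no selected obstacle. We show by induction that $b_j\le g_j$.

This is clear if $j=0$ or $g_j=a_{j+1}-1$. Otherwise let $(i,j,c,d)$ be the obstacle selected for $j$. Then $b_{i-1}\le g_{i-1}<c$, and hence $b_j\le d-1=g_j$.

It follows that $a_j\le g_j<a_{j+1}$ for all $j\in[T]$, and that $g_T=m$. So $g$ is a cut sequence, a contradiction. ∎

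## 4. From a history to a scheme

Fix a $(k,h)$-history $H$ whose earliest row is zero. Cut $[m]$ after every site at which some node switches. This gives at most $k+1$ intervals, the *epochs* of $H$. All parents are constant within an epoch.

Let $P$ be a partition of $X$ into directed paths of $G$, and let $a_1<\dots<a_T$ be anchors in distinct epochs. The *true scheme* for these data is defined as follows.

- Its vertices are the blocks of $P$ and the hidden nodes of $H$.
- The *representative* $\bar v$ of a block $v$ is its earliest row in $H$. For a hidden vertex, $\bar v=v$. Vertices are ordered by their representatives.
- The parent $p_t(v)$ is the vertex containing $\pi_{a_t}(\bar v)$.
- The pair $(v,t)$ is marked if $H$ has a switch $(\bar v,c)$ with $a_t\le c<a_{t+1}$.

This is a scheme. The representative of $p_t(v)$ is no later than $\pi_{a_t}(\bar v)$, which precedes $\bar v$. Unmarked pairs keep their parents, and distinct marks come from distinct switches. The root of the scheme contains the root of $H$.

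Now assume that the arcs of $P$ have pairwise disjoint gaps, and fix budgets $\beta$. Call a site $c$ *tame* if

- **(T1)** its epoch contains an anchor;
- **(T2)** it is not in the gap of a false arc of $P$;
- **(T3)** $\mu(c)\le\beta(c)$, where $\mu$ refers to $H$.

**Lemma 7.** *For the true scheme, there is a cut sequence that violates no obstacle whose sites are all tame.*

*Proof.* For $1\le t<T$, let $b_t$ be the last site of the epoch of $a_t$. Put $b_0=0$ and $b_T=m$. This is a cut sequence.

Consider a tame site $c\in(b_{t-1},b_t]$. By (T1) it lies in the epoch of $a_t$, so $\pi_c=\pi_{a_t}$. If $c\in D(A)$, then by (T2) it lies in the gap of a link $(x,y)$ within $A$. The representative $\bar A$ is no later than $x$, so it precedes $y$. By (L),

$$\text{the only mutation at }c\text{ is at a row of }A\text{ other than }\bar A,\quad\text{and }\ \bar A[c]=0=A[c]. \tag{4}$$

*Obstacles of the first kind.* We show that $t$ accepts $c$, using $\lambda(v)=\bar v[c]$.

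Suppose $c$ lies in no $D(A)$. Then all blocks are constant at $c$. So $\lambda$ has the required values on blocks, and $\lambda(v)\ne\lambda(p_t(v))$ holds exactly when $(\bar v,c)$ is a mutation. This happens at most $\mu(c)\le\beta(c)$ times.

Suppose $c\in D(A)$. All other blocks are constant at $c$. By (4), $\lambda(A)=A[c]$, and no representative has a mutation at $c$. Hence $\lambda(v)=\lambda(p_t(v))$ whenever $p_t(v)\ne A$.

*Obstacles of the second kind.* Let $(v,A,i,j)$ be an attachment with template $w$. The pairs $(v,t)$ with $i\le t<j$ are unmarked. So $\bar v$ has the same parent $r\in A$ in the epochs of all of $a_i,\dots,a_j$.

Let $c\in D(A)\cap(b_{t-1},b_t]$ be tame, where $i\le t\le j$. By (W), $w[c]=B[c]$ for a block $B$ that reaches $v$ at $t$. In the order of the scheme, $A<v\le B$. So $B\ne A$, and therefore $B[c]=\bar B[c]$.

Take the sequence (3) from $B$ to $v$. In $H$, each node of $\bar v_0,\dots,\bar v_l,r$ after the first is the parent at $c$ of the preceding one. None of $\bar v_0,\dots,\bar v_l$ lies in $A$. By (4), none of them has a mutation at $c$. Hence $w[c]=r[c]$.

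So $w$ agrees with the single row $r\in A$ at all tame sites of $D(A)\cap(b_{i-1},b_j]$. For two such sites, $w[c]=1$ and $w[d]=0$ imply $\operatorname{pos}(c)<\operatorname{pos}(d)$. They therefore do not form an obstacle for this attachment. ∎

Lemmas 5, 6 and 7, together with $T\le k+1$, give the branching rule.

**Corollary 8.** *From the true scheme one can compute either*

- *a history for $X$ with at most $k$ switches and at most $\beta(c)$ mutations at each site $c$; or*
- *a list of at most $2(k+1)$ sites, at least one of which is not tame.*

## 5. Proof of Theorem 1

Apply the reduction of Section 2.1. We may then assume that $n\ge2$ and that there are no private sites. For each candidate $x_0$, complement sites so that $x_0$ is zero, and compute $P_0$.

We describe a deterministic procedure that reads $O(\kappa\log\kappa)$ bits of advice. The algorithm runs it on every advice string. Runs with malformed advice are abandoned. Every history produced is checked directly, so wrong advice cannot cause a wrong answer.

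It therefore suffices to fix a trim $(k,h)$-history $H$ with earliest row $x_0$, and to exhibit advice on which the procedure succeeds.

### The initial advice

By Lemmas 3 and 4, $H$ has at most $4\kappa$ hidden nodes, and $P_0$ has at most $16\kappa$ paths and at most $16\kappa$ false arcs. Deleting the false arcs leaves at most $32\kappa$ paths, which we call *segments*. Number the segments arbitrarily, and number the epochs from left to right.

The initial advice has two parts:

1. the true scheme for the partition into segments, with one anchor in every epoch, given as an abstract structure on numbered vertices and numbered epochs;
2. for each path of $P_0$, the list of the numbers of its segments, in path order.

The advice does not say which rows form a segment or which sites form an epoch.

The scheme has $O(\kappa)$ vertices. It is determined by their order, the map $p_1$, and the at most $k$ marked pairs with their new parents. So the initial advice has $O(\kappa\log\kappa)$ bits.

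### The state

The procedure maintains

- a partition $P$, obtained from $P_0$ by deleting false arcs, with the list of segment numbers of each block;
- anchors in distinct epochs, each with its epoch number;
- budgets satisfying $1\le\beta(c)\le\max(1,\mu(c))$.

Initially $P=P_0$, the only anchor is site 1 (in epoch 1), and all budgets equal 1.

This information determines the true scheme for the current partition and anchors. The representative of a block is the representative of its earliest segment. For that segment, and for each hidden node, the initial advice gives the segment or hidden node containing its parent in each epoch. It also gives the epoch boundaries at which it switches. The lists translate segments into current blocks.

### One round

Suppose first that two arcs of $P$ have intersecting gaps. By (L), at least one of them is false. The advice names a false one, and says where the segment list of its block splits. We delete that arc and end the round.

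Otherwise we apply Corollary 8. If it gives a history, we output it. That history has at most $k$ switches, and its excess is at most $\sum_c(\beta(c)-1)\le h$.

If it gives a list, the advice names a site $c$ of the list that is not tame, and a condition that $c$ fails.

- **(T1) fails.** Make $c$ an anchor. The advice gives its epoch number.
- **(T2) fails.** Delete the unique arc of $P$ whose gap contains $c$. The advice says where the segment list splits.
- **(T3) fails.** Increase $\beta(c)$ by one.

Each step preserves the stated properties of the state and uses $O(\log\kappa)$ bits of advice.

### Running time

With correct advice there are at most $16\kappa$ arc deletions, at most $k$ new anchors, and at most $h$ budget increases. So the procedure outputs a $(k,h)$-history within $17\kappa$ rounds. We stop every run after that many rounds. The advice thus has $O(\kappa\log\kappa)$ bits in total.

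Acceptance can be tested by trying all $2^{O(\kappa)}$ maps $\lambda$. There are $O(\kappa^2)$ attachments and $O(\kappa^2m^2)$ obstacles, and all other steps take polynomial time. Summing over all advice strings and the at most $n$ choices of $x_0$ gives time $2^{O(\kappa\log\kappa)}(nm)^{O(1)}$. ∎

## 6. Proof of Theorem 2

Assume that $\rho$ is zero. Delete sites for as long as the instance has no $(k,h)$-history. We may thus assume that $X$ has none, but that its restriction to every proper subset of the sites has one.

It suffices to bound $m$. Indeed, by (1), any $m+\kappa$ distinct rows already form an infeasible instance.

Suppose $m>\kappa$. By minimality and the reduction of Section 2.1, $X$ has no private site. Fix a site $c$.

**Claim A.** *Let $W\subseteq[m]\setminus\{c\}$. Fewer than $\kappa$ patterns on $W$ occur in $X$ with both values at $c$.*

*Proof.* Suppose there are $\kappa$ such patterns. At most $\kappa-1$ sites of $W$ suffice to distinguish them: repeatedly add a site that separates two patterns not yet separated. Together with $c$, this gives at most $\kappa<m$ sites on which $X$ has at least $2\kappa$ distinct rows. This restriction has a $(k,h)$-history. But then (1) allows at most $\kappa+k+h+1=2\kappa-1$ rows. ∎

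**Claim B.** *$X$ has a trim history $H_c$ with at most $k$ switches, $O(\kappa)$ mutations at $c$, and excess at most $h$ on the other sites. The implied constant is absolute.*

*Proof.* Let $Y$ be the set of rows obtained from $X$ by deleting site $c$. It has at least two rows, since otherwise $X$ would have a $(0,0)$-history.

By Claim A, fewer than $\kappa$ rows of $Y$ have two preimages in $X$. A row of $Y$ with a private site must have two preimages, because $X$ has no private site. Take a trim $(k,h)$-history for $Y$. By Lemma 3 it has $O(\kappa)$ hidden nodes and $O(\kappa)$ tops.

For each $y\in Y$, let $\varphi(y)$ be the value at $c$ of one of its preimages, choosing 0 for the root. Call a link *changing* if $\varphi$ differs at its two ends. We show that there are $O(\kappa)$ changing links.

Number the links along each side, and set aside the first link of each side. Among the remaining changing links, at least half have numbers of the same parity. Call this set $F$. Each link $(x,y)\in F$ is immediately preceded by a link that enters $x$ and is not in $F$.

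Let $W$ consist of the sites of $Y$ outside the gaps of the links in $F$. The two ends of a link in $F$ have the same pattern on $W$, and this pattern occurs in $X$ with both values at $c$.

These patterns are distinct. Take $(x,y),(x',y')\in F$ with $x$ earlier than $x'$. By (L), the gap of the link entering $x'$ is nonempty, lies in $W$, is contained in $x'$, and is disjoint from $x$.

So $|F|<\kappa$ by Claim A, and there are $O(\kappa)$ changing links.

Now reinsert site $c$, giving every node the same parent there as at one fixed neighbouring site. This adds no switch. At $c$, assign the value $\varphi(y)$ to each row $y$ and the value 0 to each hidden node. Mutations at $c$ occur only at hidden nodes, at tops, and at the second rows of changing links.

Fewer than $\kappa$ rows of $X$ are still missing. Append each as a child of the row that differs from it only at $c$. Finally, trim the history. ∎

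By Claim B there is a number $h'=O(\kappa)$, independent of $c$, such that every $H_c$ is a trim $(k,h')$-history for $X$. Run the procedure of Section 5 on $(X,k,h')$ with $x_0=\rho$, over all advice strings. Let $U$ be the union of all the lists of sites that it produces. There are $2^{O(\kappa\log\kappa)}$ runs, each producing $O(\kappa)$ lists of $O(\kappa)$ sites. Hence $|U|\le2^{O(\kappa\log\kappa)}$.

Suppose some site $c$ is not in $U$. Consider the run with the correct advice for $H_c$. Budgets are raised only for listed sites, so $\beta(c)=1$ throughout. The budgets of the other sites are raised at most $h$ times in total. The run therefore outputs a $(k,h)$-history for $X$, a contradiction.

Thus $U=[m]$, and $m\le2^{O(\kappa\log\kappa)}$. ∎

## 7. Open questions

The constants in the exponent are large, and no claim of practical efficiency is made. Three questions remain.

1. Can the dependence on $k$ in Theorem 1 be reduced to $2^{O(k)}$?
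2. Does Theorem 2 hold for an unknown root? Our proof would lose a factor $n$ from the choice of $x_0$.
3. Is the problem FPT when a gene conversion (a double crossover) counts as one event? Our model counts it as two.
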